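\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
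\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sy}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{egn}[thm]{Example}
\numberwithin{equation}{section}

\title[Formal degrees and theta lifts in arbitrary rank]
{Formal degrees and the local theta correspondence:\\
Quaternionic dual pairs of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the formal degree of the theta lift of a tempered representation of the smaller member of an arbitrary quaternionic dual pair, over a non-Archimedean local field of characteristic not $2$. This removes the hypothesis of almost equal rank from a theorem of Kakuhama. The lift need not be square-integrable, or even non-zero, once its formal degree is taken in the Euler--Poincar\'e sense. As an application, we obtain in every rank a bijection between two explicit sets of square-integrable representations, which extends the theta correspondence of discrete series.
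\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines how formal degrees change under the local theta correspondence for quaternionic dual pairs, with no condition on the ranks. For non-quaternionic pairs of (almost) equal rank, the question was answered by Gan and Ichino \cite{GI14}. Kakuhama \cite{Kak-a} treated quaternionic pairs of almost equal rank in characteristic $0$, by an induction that uses a local Siegel--Weil formula and several global arguments. Since then, Beuzart-Plessis \cite{BP25} has proved the formal degree conjecture of Hiraga, Ichino and Ikeda \cite{HII08} for $p$-adic symplectic and even orthogonal groups. Together with \cite{AG17}, this gives the ratio of the formal degrees of two corresponding discrete series for those pairs in any rank. These two works do not cover quaternionic groups.

Beyond almost equal rank, the lift of a square-integrable representation to the larger group is often not tempered. We show that a single formula holds nevertheless. Its proof is local and does not use Langlands parameters.

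\subsection{The formal degree of a theta lift}
Let $F$ be a non-Archimedean local field of characteristic not $2$, let $\psi$ be a non-trivial character of $F$, and let $D$ be the quaternion division algebra over $F$. Let $V$ be an $\epsilon$-Hermitian space of dimension $m$ and $W$ a $(-\epsilon)$-Hermitian space of dimension $n$ over $D$. We write $G(V)$, $G(W)$ for their unitary groups and $\chi_V,\chi_W$ for their discriminant characters. Put
\[
l=2n-2m-\epsilon .
\]
This integer is odd, and it changes sign when $V$ and $W$ are interchanged. So the condition $l>0$ only says which group is the larger one. Almost equal rank is the case $l=1$.

Let $\Pi_2(G)$ be the set of irreducible square-integrable representations of $G=G(W)$. For representations of finite length, put $\EP(M,M')=\sum_i(-1)^i\dim\Ext^i_G(M,M')$ and
\[
\deg M=\sum_{\pi\in\Pi_2(G)}\EP(M,\pi)\deg\pi .
\]
Formal degrees refer to the canonical measure of \S\ref{measures}. This is the additive extension of the formal degree considered by Schneider and Stuhler \cite{SS97}. It vanishes on properly induced representations and on irreducible tempered representations outside $\Pi_2(G)$.

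Suppose that $l>0$. Define
\begin{gather*}
\alpha(V,W)=\begin{cases}
\varepsilon(\frac12,\chi_V,\psi)^{-1}&(\epsilon=-1),\\
\frac12\chi_W(-1)^m\varepsilon(\frac12,\chi_W,\psi)^{-1}&(\epsilon=1),
\end{cases}\\
\beta_l=(-1)^{(l^2-1)/8}\prod_{i=1}^{(l-1)/2}\gamma(1-2i,1_{F^\times},\psi).
\end{gather*}
Both numbers are non-zero. For an irreducible representation $\sigma$ of $G(V)$, with central character $c_\sigma$ and doubling $\gamma$-factor $\gamma^V$, put
\[
B(\sigma)=\alpha(V,W)\,\beta_l\,c_\sigma(-1)\,
\gamma^V\bigl(\tfrac{1-l}2,\sigma\times\chi_W,\psi\bigr).
\]

\begin{thm}\label{main}
Let $l>0$. For every irreducible tempered representation $\sigma$ of $G(V)$, the number $B(\sigma)$ is finite and
\[
\deg\theta(\sigma,W)=B(\sigma)\deg\sigma .
\]
\end{thm}

\begin{cor}\label{ratio}
Let $l>0$, let $\pi\in\Pi_2(G(W))$, and suppose that $\sigma=\theta(\pi,V)$ is non-zero. Then $\sigma$ is square-integrable, and
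\[
\frac{\deg\pi}{\deg\sigma}=\alpha(V,W)\,\beta_l\,c_\sigma(-1)\,
\gamma^V\bigl(\tfrac{1-l}2,\sigma\times\chi_W,\psi\bigr).
\]
\end{cor}

For $l=1$ and $F$ of characteristic $0$, this is the main theorem of \cite{Kak-a}, where $\alpha(V,W)$ is called $\alpha_3(V,W)$. We do not use that theorem.

\subsection{A correspondence of discrete series}
Let $\omega$ be the Weil representation. Following Adams, Prasad and Savin \cite{APS17}, we put, for either sign of $l$,
\[
\Theta_i(\sigma,W)=H_i(G(V),\omega\otimes\sigma^\vee),\qquad
\Theta^{\EP}(\sigma,W)=\sum_i(-1)^i\Theta_i(\sigma,W).
\]
For virtual representations we write $M\sim M'$ if $\EP(M,\cdot)=\EP(M',\cdot)$.

\begin{thm}\label{bij}
Let $l>0$. There are a bijection
\begin{multline*}
\vartheta\colon\{\sigma\in\Pi_2(G(V))\mid\gamma^V(\tfrac{1-l}2,\sigma\times\chi_W,\psi)\ne0\}\\
\longrightarrow
\{\pi\in\Pi_2(G(W))\mid\gamma^W(\tfrac{1-l}2,\pi\times\chi_V,\psi)=0\}
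\end{multline*}
and signs $e(\sigma)$ such that
\[
\theta(\sigma,W)\sim e(\sigma)\vartheta(\sigma),\qquad
\Theta^{\EP}(\vartheta(\sigma),V)\sim e(\sigma)\sigma,\qquad
\frac{\deg\vartheta(\sigma)}{\deg\sigma}=e(\sigma)B(\sigma).
\]
For square-integrable $\sigma$ and $\pi$ outside these two sets, $\theta(\sigma,W)\sim0$ and $\Theta^{\EP}(\pi,V)\sim0$.
\end{thm}

In particular, $\vartheta(\sigma)=\theta(\sigma,W)$ whenever the latter is square-integrable. Theorem \ref{main} is false for general non-tempered $\sigma$ (Remark \ref{sharp}), but the higher lifts repair it.

\begin{cor}\label{all}
Let $l>0$. For every irreducible representation $\sigma$ of $G(V)$ we have $\deg\Theta^{\EP}(\sigma,W)=B(\sigma)\deg\sigma$, where the right-hand side means $0$ if $\deg\sigma=0$.
\end{cor}

\subsection{The method and related work}
We express $\deg M$ as the trace of a test function supported near $1$, whose Fourier transform is an Euler--Poincar\'e function on the Lie algebra. We then compute the Euler class of the null cone of the dual pair in two ways. This shows that the test functions for the two groups match up to a Fourier multiplier. The multiplier is $\alpha(V,W)\beta_l$ times the one that normalizes the doubling $\gamma$-factor.

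Several ideas come from earlier work. Euler--Poincar\'e functions are due to Kottwitz \cite{Kot88} and Schneider--Stuhler \cite{SS97}, and Lie algebra analogues appear in \cite{BKV16}. Przebinda \cite{Prz93} compared characters by means of the Cayley transform and the moment maps. For spectral identities and the transfer of test functions through the Weil representation, see \cite{Sak17,GW19,MS22}. Along the way we need $\Theta^{\EP}(\sigma,W)=\theta(\sigma,W)$ for tempered $\sigma$ and $l>0$. We prove this as an auxiliary result; the irreducibility of big theta lifts for other dual pairs is studied in \cite{CZ23,Han25}.

\subsection{Structure of this paper}
Sections \ref{spaces}--\ref{weil} fix the normalizations and state the results that we quote. In \S\ref{lattices} we construct functions with prescribed orbital integrals. We use them in \S\ref{lifts} to prove a character identity, and in \S\ref{epfunctions} to match Euler--Poincar\'e functions. Theorem \ref{main} is proved in \S\ref{proofmain} and Theorem \ref{bij} in \S\ref{discrete}.

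\section{$\epsilon$-Hermitian spaces and their unitary groups}\label{spaces}

Let $\varpi$ be a uniformizer of $F$, let $\cO_D$ be the maximal order of $D$, and let $\fp$ be its maximal ideal. We write $T$ and $N$ for reduced traces and norms. Both $V$ and $W$ are right $D$-spaces, with non-degenerate forms $(\ ,\ )$ and $\langle\ ,\ \rangle$. From now on
\[
H=G(V),\qquad G=G(W),
\]
with Lie algebras $\fh$ and $\fg$. These are the groups of $F$-points of connected reductive groups with compact centres.

A Hermitian space is determined by its dimension, and we take its character $\chi$ to be trivial. A skew-Hermitian space of dimension $k$ with Gram matrix $R$ is determined by $k$ and the character $\chi=(\,\cdot\,,(-1)^kN(R))_F$. For $k\geq1$ all pairs $(k,\chi)$ occur, except $(1,1_{F^\times})$ \cite[Ch.~10]{Sch85}. If $l>0$, we let $W^\flat$ be the $(-\epsilon)$-Hermitian space of dimension $n-l$ and character $\chi_W$. When there is no such space, terms involving $W^\flat$ are zero.

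Put $\bW=\Hom_D(V,W)$, with the action $(g,h)w=gwh^{-1}$. Define $w^*\colon W\to V$ by $\langle wv,y\rangle=(v,w^*y)$. Then $w^{**}=-w$, and $\sy w{w'}=T(w^*w')$ is a symplectic form. The moment maps are
\[
\mu_H(w)=w^*w\in\fh,\qquad \mu_G(w)=-ww^*\in\fg .
\]
The map $w\mapsto w^*$ is symplectic and interchanges the roles of $V$ and $W$. We use this symmetry freely.

If $l>0$, we call $w$ \emph{regular} when $Y=\mu_H(w)$ is invertible. Almost every $w$ is regular. For regular $w$, the stabilizer in $H$ is trivial, the stabilizer in $G$ is $G_w=G((wV)^\perp)$, and $\mu_H^{-1}(Y)=Gw$ by Witt's theorem.

All representations are smooth. Parabolic induction $\Ind$ and Jacquet functors are normalized, and $\ind$ denotes compact induction.

\section{Haar measures and formal degrees}

\subsection{Measures}\label{measures}
On each unitary group we take the measure defined by $\psi$ and a Chevalley volume form over the algebraic closure \cite{GG99,HII08}, as in \cite{Kak-a}. The form $\frac12T(XY)$ has determinant $\pm1$ on the Chevalley lattice of $\mathfrak{so}_{2k}$, and $\pm2^{-2k}$ on that of $\mathfrak{sp}_{2k}$. So the tangent measure on the Lie algebra is self-dual for $\psi(\frac12T(XY))$ in the skew-Hermitian case. For a Hermitian space of dimension $k$, it is $|2|^k$ times the self-dual measure.

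Let $\bc(X)=(1+X)(1-X)^{-1}$ be the Cayley transform. On $\fg$, let $dX$ be the Haar measure for which $\bc$ preserves measure near $0$. Let $dY$ be its dual with respect to $\psi(T(XY))$. Since $\bc$ has differential $2$, the measure $dY$ is also dual to the tangent measure with respect to $\psi(\frac12T(XY))$. If the Fourier transform of $\varphi\in\cS(\fg)$ is supported sufficiently near $0$, we define $f_\varphi\in C_c^\infty(G)$, supported near $1$, by
\[
f_\varphi(\bc(X))=\int_\fg\varphi(Y)\psi(-T(XY))\,dY .
\]
The same conventions apply to $H$. On $\bW$ we use the measure $dw$ that is self-dual for $\psi(\sy{\ }{\ })$.

\begin{lem}\label{jac}
Let $l>0$. On the regular set, with $Y=\mu_H(w)$, we have
\[
dw=|N(Y)|^{l/2}\,\frac{dg}{dg_w}\,dY .
\]
\end{lem}

\begin{proof}
First give all Lie algebras the self-dual measures for $\psi(\frac12T(XY))$. Put $U=wV$ and $\rho=m+\frac\epsilon2$, so that $\dim\fh=2m\rho$. Note that $N(ww^*|_U)=N(Y)$. Tangent vectors at $w$ have the form $Zw$ with $Z\in\Hom(U,U^\perp)\oplus\End(U)$, and $\sy{Zw}{Z'w}=T(Z^*Z'ww^*)$. Hence $dw=|N(Y)|^n\,dZ$, where $dZ$ is self-dual for $\psi(T(Z^*Z'))$.

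Write $\End(U)=\fg(U)\oplus\fs$, where $\fs$ is the self-adjoint part. The map $Z\mapsto Z-Z^*$ identifies $\Hom(U,U^\perp)$ with the orthogonal complement of $\fg(U)\oplus\fg(U^\perp)$ in $\fg$, and it preserves measure. On $\End(U)$, passing from $T$ to $\frac12T$ contributes $|2|^{2m^2}$. On $\fs$, the differential of $\mu_H$ is $S\mapsto2w^*Sw$. Its Jacobian is $|2|^{2m\rho}|N(Y)|^\rho$, because $S\mapsto ASA^*$ has determinant $N(A)^{2\rho}$ on $\fs$. The total factor is
\[
|2|^{2m^2-2m\rho}|N(Y)|^{n-\rho}=|2|^{-\epsilon m}|N(Y)|^{l/2}.
\]
Now return to our measures. If $\epsilon=1$, then $dY$ is $|2|^{-m}$ times the self-dual measure. If $\epsilon=-1$, then $dg/dg_w$ is $|2|^m$ times the quotient of the self-dual measures. In both cases the power of $|2|$ disappears.
\end{proof}

\subsection{Formal degrees}\label{fd}
A representation $M$ of $G$ of finite length has a finite resolution with terms $\bigoplus_j\ind_{K_{ij}}^G\tau_{ij}$. Here the sums are finite, the $K_{ij}$ are compact open, and the $\tau_{ij}$ are finite-dimensional \cite[II.3.1]{SS97}. Therefore
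\begin{equation}\label{epres}
\EP(M,M')=\sum_{i,j}(-1)^i\dim\Hom_{K_{ij}}(\tau_{ij},M').
\end{equation}
This vanishes if $M'$ is properly induced: it is unchanged by unramified twists of the inducing datum, and a generic twist separates the cuspidal supports. By duality it also vanishes if $M$ is properly induced.

If $\pi\in\Pi_2(G)$ and $\tau$ is irreducible tempered, then $\EP(\tau,\pi)=\dim\Hom_G(\tau,\pi)$ by \cite{Mey06}. By the Langlands classification, every $M$ is an integral combination of irreducible tempered and properly induced representations. Thus $\EP(M,\pi)$ is the coefficient of $\pi$ in any such expression. Integrating \eqref{epres} over $M'$ against the Plancherel measure \cite{Wal03}, we obtain, for any resolution as above,
\begin{equation}\label{rank}
\deg M=\sum_{i,j}(-1)^i\frac{\dim\tau_{ij}}{\vol K_{ij}} .
\end{equation}

\begin{lem}\label{triv}
Let $U$ be a space of dimension $k$ with character $\chi$. Then
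\[
\deg1_{G(U)}=\begin{cases}
\beta_{2k+1}&(U\text{ Hermitian}),\\
\frac12\beta_{2k-1}\,\gamma(1-k,\chi,\psi)\,\varepsilon(\frac12,\chi,\psi)^{-1}&(U\text{ skew-Hermitian},\ k\ge1).
\end{cases}
\]
\end{lem}

\begin{proof}
Modulo properly induced representations, $1_{G(U)}=(-1)^r\mathrm{St}$, where $r$ is the Witt index and $\mathrm{St}$ is the Steinberg representation. The formal degree of $\mathrm{St}$ is known \cite[\S3.3]{HII08}. In the two cases it equals
\[
\prod_{i=1}^k|\gamma(1-2i,1,\psi)|\qquad\text{and}\qquad
\tfrac12|\gamma(1-k,\chi,\psi)|\prod_{i=1}^{k-1}|\gamma(1-2i,1,\psi)| .
\]
This also holds in odd characteristic. Indeed, $\deg\mathrm{St}$ depends only on the Iwahori--Hecke algebra and the volume of an Iwahori subgroup \cite{Bor76}, and these are the same as over a $p$-adic field with the same residue field.

It remains to compare signs. For $j\geq1$ we have $\gamma(-j,1,\psi)<0$. For $\chi\ne1$ we have $\gamma(1-k,\chi,\psi)/\varepsilon(\frac12,\chi,\psi)>0$. In the Hermitian case $r=\lfloor k/2\rfloor$. In the skew-Hermitian case $r=\lfloor(k-1)/2\rfloor$ if $\chi\neq1$, and $r$ has the opposite parity if $\chi=1$. Hence the stated expressions have sign $(-1)^r$.
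\end{proof}

\section{Doubling method and local $\gamma$-factors}\label{doubling}

Let $V^\Box=V\oplus(-V)$, and let $\iota\colon H\times H\to G(V^\Box)$ be the natural embedding. We write vectors of $V^\Box$ as $(a+b,a-b)$ and use $(a,b)$ as coordinates. Let $P$ be the stabilizer of $\{b=0\}$, and let $\Delta(p)$ be the reduced norm of $p\in P$ on this subspace. Put
\[
I(s)=\Ind_P^{G(V^\Box)}\chi_W(\Delta)|\Delta|^s,\qquad
\bar n(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix}\quad(X\in\fh).
\]
We have $\delta_P^{1/2}=|\Delta|^\rho$ with $\rho=m+\frac\epsilon2$. For $f\in I(s)$, let $f|_H$ be the function $h\mapsto f(\iota(h,1))$. A matrix computation gives $\iota(\bc(X),1)=p\,\bar n(X)$ with $\Delta(p)=N(1+X)$. Hence
\begin{equation}\label{near1}
f|_H(\bc(X))=f(\bar n(X))\qquad\text{for $X$ in a fixed neighbourhood of $0$.}
\end{equation}

The Fourier transform of the distribution $f\circ\bar n$ is invariant under $Y\mapsto AYA^*$ for $A\in\GL(V)$ near $1$. On invertible $Y$ it is therefore a locally constant function
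\[
\ell_Y(f)=\int_\fh f(\bar n(X))\psi(-T(XY))\,dX ,
\]
where the integral may be taken over any sufficiently large lattice. This is the degenerate Whittaker functional. Put $\chi_Y=(\,\cdot\,,(-1)^mN(Y))_F$ and
\[
R(s,Y)=\chi_W(N(Y))|N(Y)|^{-s}\times
\begin{cases}
\gamma(s+\frac12,\chi_W\chi_Y,\psi)\,\varepsilon(\frac12,\chi_Y,\psi)^{-1}&(\epsilon=1),\\
\varepsilon(\frac12,\chi_V,\psi)&(\epsilon=-1).
\end{cases}
\]
The doubling $\gamma$-factor is defined as follows; see \cite[\S\S4--5]{Kak20}, and \cite{Kak-b} in positive characteristic. There is a meromorphic multiple $M^*(s)\colon I(s)\to I(-s)$ of the standard intertwining operator such that
\begin{equation}\label{norm}
\ell_Y\circ M^*(s)=R(s,Y)\,\ell_Y\qquad\text{for all invertible }Y .
\end{equation}
For a coefficient $\xi$ of an irreducible $\sigma$, the zeta integral $Z(f,\xi)=\int_Hf|_H\cdot\xi$ then satisfies
\begin{equation}\label{fe}
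Z(M^*(s)f_s,\xi)=c_\sigma(-1)\,\gamma^V(s+\tfrac12,\sigma\times\chi_W,\psi)\,Z(f_s,\xi).
\end{equation}
The factor $\gamma^V$ is multiplicative, so it depends only on the cuspidal support of $\sigma$. It is the same for $\sigma$ and $\sigma^\vee$, as one sees by interchanging the two copies of $V$.

For $f\in C_c^\infty(H)$, let $f_s\in I(s)$ be the section supported in the open set $P\iota(H,1)$ with $f_s|_H=f$. Let $\cC(H)$ be the Harish-Chandra Schwartz algebra.

\begin{lem}\label{dbl}
\begin{enumerate}
\item If $\Re s\ge0$ and $f\in I(s)$, then $f|_H\in\cC(H)$. If moreover $\ell_Y(f)=0$ for all invertible $Y$, then $f=0$.
\item Let $f\in C_c^\infty(H)$ and let $\sigma$ be irreducible tempered. On $\Re s<0$, both $M^*(s)f_s$ and $\gamma^V(s+\frac12,\sigma\times\chi_W,\psi)$ are holomorphic, and
\[
\sigma^\vee\bigl((M^*(s)f_s)|_H\bigr)=c_\sigma(-1)\gamma^V(s+\tfrac12,\sigma\times\chi_W,\psi)\,\sigma^\vee(f).
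\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend $|\Delta|$ to $G(V^\Box)$ by the Iwasawa decomposition, so that $|f|\ll|\Delta|^{\Re s+\rho}$. Let $h$ have Cartan component $a=(a_i)$ with $|N(a_1)|\ge|N(a_2)|\ge\dots\ge1$. Up to bounded factors, $|\Delta(\iota(h,1))|^{-1}$ is the height of the graph of $h$, namely $\prod_i|N(a_i)|$. The square root of the modular character of the minimal parabolic subgroup is $\prod_i|N(a_i)|^{\rho+1-2i}$. Comparing the exponents gives $f|_H\in\cC(H)$. Next, $|\Delta\circ\bar n|$ is bounded and its $2\rho$-th power is integrable. So $f\circ\bar n\in L^2(\fh)$, and the second claim follows from Plancherel's theorem and the density of the big cell.

(2) The function $R(s,Y)$ is holomorphic on $\Re s<0$. By \eqref{norm}, the leading coefficient of $M^*(s)f_s$ at a pole in this region would be killed by every $\ell_Y$, contrary to (1). The zeta integrals in \eqref{fe} converge locally uniformly there, by the estimate in (1). Now apply \eqref{fe} to $\sigma^\vee$.
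\end{proof}

\section{Local Weil representations}\label{weil}

\subsection{Weyl symbols}
Let $\omega=\omega_{V,W}$ be the Weil representation of $G\times H$, with Kudla's splitting \cite{Kud94} for the characters $\chi_V$ and $\chi_W$. It is unitary, so $\omega^\vee=\bar\omega$. The Heisenberg group acts on it by operators satisfying $\eta(u)\eta(u')=\psi(\frac12\sy u{u'})\eta(u+u')$. Rescaling the symplectic form amounts to rescaling the form on $W$, which does not affect our statements.

Regard $\cA=\omega\otimes\bar\omega$ as an algebra of operators of finite rank. Weyl quantization is the isomorphism $\Op\colon\cS(\bW)\to\cA$ that sends $\Phi(w)=\int a(u)\psi(\sy uw)\,du$ to $\int a(u)\eta(u)\,du$. It carries the geometric action of $G\times H$ to conjugation, and
\[
\tr\Op(\Phi)=\int\Phi\,dw,\qquad\tr(\Op(\Phi)\Op(\Phi'))=\int\Phi\Phi'\,dw .
\]
By the definition of the splitting, the action of $H\times H$ on $\cA$ extends to the Weil representation of $G(V^\Box)$, and the trace transforms under $P$ by $\chi_W(\Delta)|\Delta|^n$. The space $\cS(\bW)$ is the Schr\"odinger model in which $\bar n(X)$ is multiplication by $\psi(T(X\mu_H(w)))$. We thus get a $G(V^\Box)$-map $\cS(\bW)\to I(l/2)$, $\Phi\mapsto\cF_\Phi$, with
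\begin{equation}\label{section}
\cF_\Phi|_H(h)=\tr(\omega(h)\Op(\Phi)),\qquad
\cF_\Phi(\bar n(X))=\int_\bW\Phi(w)\psi(T(X\mu_H(w)))\,dw .
\end{equation}
By symmetry and \eqref{near1}, for $X$ in a fixed neighbourhood of $0$ in $\fg$ we have
\begin{equation}\label{symbol}
\tr(\omega(\bc(X))\Op(\Phi))=\int_\bW\Phi(w)\psi(T(X\mu_G(w)))\,dw .
\end{equation}

\subsection{Results on the theta correspondence}\label{quoted}
Let $\theta(\sigma,W)$ be the maximal semisimple quotient of $\Theta_0(\sigma,W)$. We quote the following results.

\begin{enumerate}
\item[(T1)] For irreducible $\sigma$, the representation $\Theta_0(\sigma,W)$ has finite length, and $\theta(\sigma,W)$ is irreducible or zero \cite{MVW87,GS17}.

\item[(T2)] The map $\Phi\mapsto\cF_\Phi$ embeds the space of coinvariants $\mathcal R(W)=\cS(\bW)_G$ in $I(l/2)$ (Rallis; \cite[Ch.~3, IV.7]{MVW87}). By \eqref{section}, $\Phi$ is therefore zero in $\cS(\bW)_G$ if the push-forward of $\Phi\,dw$ by $\mu_H$ is zero.

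\item[(T3)] If $l>0$, then $I(l/2)/\mathcal R(W)\cong\mathcal R(W^\flat)$ \cite[Theorems 1.3, 1.4]{Yam11}. For irreducible $\sigma$, at most one of $\theta(\sigma,W)$ and $\theta(\sigma,W^\flat)$ is non-zero, by the conservation relation \cite{SZ15}.

\item[(T4)] Let $V_t$ be $V$ with $t$ hyperbolic planes removed, and define $W_t$ similarly. Under $H\times H$, the space $I(s)$ has a finite filtration whose graded pieces are $C_c^\infty(H)$ and, for $t\geq1$,
\[
\Ind^{H\times H}\bigl(\chi_W|N|^{s+t}\boxtimes\chi_W|N|^{s+t}\boxtimes C_c^\infty(G(V_t))\bigr).
\]
The induction is from the Levi subgroup $(\GL_t(D)\times G(V_t))^2$ \cite[\S2]{GS17}.

\item[(T5)] Let $r_k$ be the Jacquet functor for the stabilizer of an isotropic subspace of dimension $k$. On the side of $G$, the module $r_k(\omega)$ has Kudla's filtration \cite[\S4]{GS17}. Its graded pieces, from the top down, are
\[
J_a=\Ind^{\GL_k(D)\times G(W_k)\times H}\bigl(\chi_V|N|^{k-a-l/2}\boxtimes C_c^\infty(\GL_a(D))\boxtimes\omega_{V_a,W_k}\bigr)
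\]
for $0\le a\le k$, with $J_a=0$ if $V_a$ does not exist. The character is one of $\GL_{k-a}(D)$. The two copies of $\GL_a(D)$ act by left and right translation, twisted by $\chi_W$ and $\chi_V$.
\end{enumerate}

The results in (T3) are stated in characteristic $0$ in the original papers. For their validity in every characteristic other than $2$ we rely on \cite[\S1, Remark (b)]{GS17}.

\section{Lattices and orbital integrals}\label{lattices}

A finitely generated $\cO_D$-submodule $M$ of $V$ is \emph{integral} if $(M,M)\subset\cO_D$. For a lattice $L$ put $L^\#=\{v\mid(L,v)\subset\cO_D\}$. Let $\cQ$ be the poset of integral lattices. Let $\cP=\cP(V)$ be the subposet defined by $L^\#\fp\subset L$.

Each element of $\cP$ is comparable with only finitely many others. The Gram matrices of the elements of $\cP$ form a compact set of non-degenerate matrices, on which $\GL_m(\cO_D)$ has open orbits. Hence $H$ has finitely many orbits on the chains $\lambda$ of $\cP$. Their stabilizers $H_\lambda$ are compact open. We write $L_\lambda$ for the smallest member of $\lambda$, and $\dim\lambda$ for its dimension as a simplex.

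\begin{lem}\label{contr}
If $M$ is integral, then $\cP_{\ge M}=\{L\in\cP\mid L\supset M\}$ is contractible.
\end{lem}

\begin{proof}
First let $M$ be a lattice. We use induction on the length of $A=M^\#/M$. If $M\in\cP$, then $M$ is the least element. Otherwise, the induction hypothesis and Quillen's fibre lemma \cite[1.6]{Qui78} show that $\cP_{\ge M}\subset\cQ_{>M}$ is a homotopy equivalence. Now $\cQ_{>M}$ is the poset of non-zero isotropic submodules $S$ of $A$. Let $Z=A\fp^j\neq0$ with $j$ maximal; then $j\geq1$. So $Z$ lies in the $\fp$-torsion $A[\fp]$ and is orthogonal to it. The monotone maps
\[
S\supset S[\fp]\subset S[\fp]+Z\supset Z
\]
contract the poset. For general $M$, the poset $\cQ_{\ge M}$ is non-empty and closed under intersection, hence contractible. The fibre lemma applies again to $\cP_{\ge M}\subset\cQ_{\ge M}$.
\end{proof}

For lattices $\Lambda\subset W$ and $\Lambda'\subset V$, define functions in $\cS(\bW)$ by
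\[
u^H_\Lambda(w)=\sum_{\lambda}\frac{(-1)^{\dim\lambda}}{\vol H_\lambda}\mathbf 1[w^*\Lambda\subset L_\lambda],\qquad
u^G_{\Lambda'}(w)=\sum_{\lambda}\frac{(-1)^{\dim\lambda}}{\vol G_\lambda}\mathbf 1[w\Lambda'\subset L_\lambda].
\]
The sums run over representatives of the orbits of chains in $\cP(V)$ and in $\cP(W)$, respectively. Note that $(w^*y,w^*y')=-\langle\mu_G(w)y,y'\rangle$. So if $\mu_G(w)$ ranges over a compact set and $\Lambda$ is small enough, then $w^*\Lambda$ is always integral. The same holds for $\mu_H(w)$ and $w\Lambda'$.

\begin{lem}\label{orb}
Let $l>0$ and let $w$ be regular.
\begin{enumerate}
\item If $w^*\Lambda$ is integral, then $\int_Hu^H_\Lambda(wh)\,dh=1$.
\item If $w\Lambda'$ is integral, then $\int_{G/G_w}u^G_{\Lambda'}(gw)\,dg/dg_w=\deg1_{G_w}$.
\end{enumerate}
\end{lem}

\begin{proof}
Unfolding the integral in (2) gives $\sum(-1)^{\dim\lambda}\vol(G_w\cap G_\lambda)^{-1}$, summed over the $G_w$-orbits of chains in $\cP(W)_{\ge w\Lambda'}$. There are finitely many such orbits, because $Gw$ is closed. By Lemma \ref{contr}, the chain complex of this poset resolves $1_{G_w}$. So (2) follows from \eqref{rank}. The proof of (1) is the same, with trivial stabilizer.
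\end{proof}

\section{Theta lifts of tempered representations}\label{lifts}

\subsection{Exponents and higher lifts}
If the centre $F^\times$ of $\GL_k(D)$ acts locally finitely on a module, we call $x$ an \emph{exponent} when some generalized eigencharacter has absolute value $|t|^x$. By Casselman's criterion, an irreducible representation is tempered (resp.\ square-integrable) exactly when the exponents of its modules $r_k$, $k\ge1$, are all $\ge0$ (resp.\ $>0$). We often use Shapiro's lemma in the form $H_*(G,X\otimes\Ind_L^G Y)=H_*(L,r(X)\otimes Y)$, for a Levi subgroup $L$. Applied to (T5), it shows that the exponents of $H_*(H,J_a\otimes\sigma^\vee)$ are among the numbers
\begin{equation}\label{expo}
(k-a)(2k-2a-l)+x,\qquad x\text{ an exponent of }r_a(\sigma^\vee),
\end{equation}
where $x=0$ if $a=0$.

\begin{lem}\label{finite}
\begin{enumerate}
\item For any $l$ and any $\sigma$ of finite length, each $\Theta_i(\sigma,W)$ has finite length.
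\item If $l<0$ and $\sigma\in\Pi_2(H)$, then $\theta(\sigma,W)$ is zero or square-integrable.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), compare \cite[Proposition 1.1]{APS17}. We use induction on $m$, and then on $i$. We may take $\sigma$ irreducible. If it is supercuspidal, the higher lifts vanish and (T1) applies. Otherwise $\sigma\subset I=\Ind(\tau\boxtimes\sigma_0)$, with $\tau$ a supercuspidal representation of $\GL_k(D)$ and $k\geq1$. Compute $\Theta_*(I,W)$ by Shapiro's lemma and (T5) on the side of $H$. Only $J_0$ and $J_k$ contribute. They give finitely many copies of the $\Theta_j(\sigma_0,W)$ and of the $\Ind(\tau\chi_V\chi_W\boxtimes\Theta_j(\sigma_0,W_k))$, which have finite length. We conclude by the exact sequence $\Theta_i(I,W)\to\Theta_i(\sigma,W)\to\Theta_{i-1}(I/\sigma,W)$.

In the situation of (2), all the numbers \eqref{expo} are positive for $k\geq1$.
\end{proof}

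\begin{prop}\label{vanish}
If $l>0$ and $\sigma$ is irreducible tempered, then $\Theta_i(\sigma,W)=0$ for $i>0$.
\end{prop}

\begin{proof}
Let $X=\cS(V^m)$. Restriction to the $H$-orbits of the bases of $V$ embeds $X$ in the smooth part $X'$ of a product of copies of $C_c^\infty(H)$. We claim that $H_i(H,X'\otimes M)=0$ for $i>0$ and every $M$. By passing to a direct limit, we may assume that $M$ is finitely generated. By Bernstein's noetherian theorem, $M$ then has a resolution by finite sums of modules $\ind_K^H1$. The functor $(X'\otimes\cdot)_H$ turns this resolution into a product of copies of itself, which proves the claim.

It follows that $H_i(H,X\otimes M)\cong H_{i+1}(H,(X'/X)\otimes M)$ for $i>0$. Homology vanishes above the split rank of $H$, which is at most $m$. Hence $H_i(H,X^{\otimes m}\otimes M)=0$ for $i>0$. If $W$ has Witt index at least $m^2$, then $\omega|_H$ has $X^{\otimes m}$ as a tensor factor, by the mixed model. So the proposition holds for such $W$.

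We now descend along the Witt tower. Suppose that the proposition holds for the sum $W'$ of $W$ and a hyperbolic plane. By (T5) there is an exact sequence
\[
0\to J_1\to r_1(\omega_{V,W'})\to\chi_V|N|^{-1-l/2}\boxtimes\omega_{V,W}\to0 .
\]
For $i>0$ it embeds $\chi_V|N|^{-1-l/2}\boxtimes\Theta_i(\sigma,W)$ in $H_{i-1}(H,J_1\otimes\sigma^\vee)$. The first module has a negative exponent, while the exponents of the second are $\geq0$ by \eqref{expo}. Hence $\Theta_i(\sigma,W)=0$.
\end{proof}

\subsection{A character identity}
Let $l>0$. By \eqref{section} and Lemma \ref{dbl}, the coefficients of $\omega|_H$ lie in $\cC(H)\subset L^2(H)$. For regular $w$ put $\Phi^H(w)=\int_H\Phi(wh)\,dh$. For $A=\Op(\Phi)$ and $A'=\Op(\Phi')$ we then have
\begin{equation}\label{average}
\int_H\tr(\omega(h)A\,\omega(h)^{-1}A')\,dh=\int_\bW\Phi^H\Phi'\,dw .
\end{equation}
The integrand on the left is a finite sum of products of two coefficients. Applying this to $|\Phi|$ and $|\Phi'|$ justifies the use of Fubini's theorem.

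We say that $A$ (or $\Phi$) \emph{represents} $f\in C_c^\infty(G)$ if \eqref{average} equals $\tr(\omega(f)A')$ for all $A'\in\cA$. This relation is compatible with left and right translation by $G$. By \eqref{symbol},
\begin{equation}\label{repr}
\Phi^H=\varphi\circ\mu_G\quad\Longrightarrow\quad\Phi\text{ represents }f_\varphi .
\end{equation}
By Lemma \ref{orb}, $(\varphi\circ\mu_G)u_\Lambda^H$ represents $f_\varphi$ when $\Lambda$ is small. The translates of the functions $f_\varphi$ span $C_c^\infty(G)$, so every $f$ is represented. If $\Phi$ represents $0$, then $\Phi^H=0$, so the push-forward of $\Phi\,dw$ by $\mu_G$ vanishes. By (T2) with the roles interchanged, $\Phi$ is then zero in $\cS(\bW)_H$. Hence $f$ determines the class of $A$ in $\cA_H$.

\begin{prop}\label{charid}
Let $l>0$ and let $\sigma$ be irreducible tempered. Then $\Theta_0(\sigma,W)=\theta(\sigma,W)$. If $\Phi$ represents $f$, then
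\[
\tr\theta(\sigma,W)(f)=\tr\sigma^\vee(\cF_\Phi|_H).
\]
\end{prop}

\begin{proof}
On $\Theta=\Theta_0(\sigma,W)$ consider Li's $G$-invariant Hermitian form \cite{Li89},
\[
\langle v\otimes y,v'\otimes y'\rangle=\int_H(\omega(h)v,v')(\sigma^\vee(h)y,y')\,dh .
\]
It is positive semi-definite. Indeed, a matrix of Schwartz functions of positive type is positive over the reduced $C^*$-algebra, and hence in every tempered representation.

If $\Theta\ne0$, the form is non-zero, by the argument of \cite{HKS96}. For otherwise the zeta integral would be a non-zero $H\times H$-invariant functional on $I(l/2)\otimes(\sigma^\vee\boxtimes\sigma)$ that vanishes on $\mathcal R(W)$. It would then factor through $\mathcal R(W^\flat)$, so that $\theta(\sigma,W^\flat)\ne0$. This contradicts (T3).

For $A=(\,\cdot\,,b)\,a\in\cA$, define an operator on $\Theta$ by
\[
E_A(x)=\sum_u\langle x,b\otimes u\rangle\;a\otimes u .
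\]
Here $u$ runs over an orthonormal basis of $(\sigma^\vee)^K$, for any compact open $K\subset H$ fixing $a$ and $b$. Extend this linearly to $\cA$. Then $E_A$ depends only on the class of $A$ in $\cA_H$, the map $A\mapsto E_A$ is $G\times G$-equivariant, and
\begin{equation}\label{trE}
\tr E_{\Op(\Phi)}=\tr\sigma^\vee(\cF_\Phi|_H).
\end{equation}
For $A$ as above, put $\phi_1(h)=(\omega(h)v,b)$ and $\phi_2(h)=(\omega(h)a,v')$. Since $\sigma^\vee$ is a $\cC(H)$-module,
\begin{gather*}
\langle E_A(v\otimes y),v'\otimes y'\rangle=(\sigma^\vee(\phi_2*\phi_1)y,y'),\\
(\phi_2*\phi_1)(h)=\int_H(\omega(h')A\,\omega(h')^{-1}\omega(h)v,v')\,dh' .
\end{gather*}
By linearity, it follows that
\begin{equation}\label{Ef}
\langle E_Ax,x'\rangle=\langle f\cdot x,x'\rangle\qquad\text{whenever $A$ represents $f$.}
\end{equation}

We may write $E_f$ for this operator $E_A$, and $f\mapsto E_f$ is $G\times G$-equivariant. Let $e_K$ be the idempotent of a compact open subgroup $K\subset G$. Then $E(x)=E_{e_K}(x)$, for $x\in\Theta^K$, defines a $G$-endomorphism of $\Theta$. It kills the radical of the form, and it is the identity modulo the radical by \eqref{Ef}. So the radical is a direct summand of $\Theta$.

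If $\Theta\neq0$, the radical is a proper submodule, and $\Theta$ is indecomposable by (T1). So the radical is zero. Thus $\Theta$ is unitary, hence semisimple, and $\Theta=\theta(\sigma,W)$. Now \eqref{trE} and \eqref{Ef} give the identity, also when $\Theta=0$.
\end{proof}

\section{Euler--Poincar\'e functions}\label{epfunctions}

\subsection{On the Lie algebra}
Let $\fl$ be the intersection of $\fg$ with an order of $\End_D(W)$, and put $K_j=\bc(\varpi^j\fl)$ for $j\geq1$. The identity
\[
\bc(X)\bc(X')=\bc\bigl((1-X')(1+XX')^{-1}(X+X')(1-X')^{-1}\bigr)
\]
shows that $K_j$ is a group, and that $\bc$ induces an isomorphism
\begin{equation}\label{cay}
\varpi^j\fl/\varpi^{2j}\fl\cong K_j/K_{2j}.
\end{equation}
For $\cL\subset\fg$, let $\cL^\perp$ be its annihilator under $\psi(T(XY))$. For $\varphi\in\cS(\fg)$ put $\varphi_e(Y)=\varphi(\varpi^eY)$, so that $f_{\varphi_e}$ is defined for large $e$. Let $\nu(Y)$ be the largest absolute value of a root of the reduced characteristic polynomial of $Y$. The following lemma goes back to Howe \cite{How74}.

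\begin{lem}\label{howe}
Let $M$ have finite length, and let $\varphi\in\cS(\fg)$ vanish on the nilpotent elements. Then $M(f_{\varphi_e})=0$ for large $e$.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is the characteristic function of a coset $C=Y_0+(\varpi^{-b}\fl)^\perp$ on which $\nu$ is bounded away from $0$. For large $e$, the function $f_{\varphi_e}$ is a multiple of the character $\bc(X)\mapsto\psi(-\varpi^{-e}T(XY_0))$ of $K_{e-b}$. Choose $j$ such that $M^{K_j}$ generates $M$. If $M(f_{\varphi_e})\neq0$, the character is trivial on $K_{e-b}\cap gK_jg^{-1}$ for some $g\in G$. Then $C$ meets $\varpi^eg(\varpi^j\fl)^\perp g^{-1}$. On that set $\nu\ll|\varpi|^e$ uniformly in $g$, so $e$ is bounded.
\end{proof}

For a facet $\ff$ of the Bruhat--Tits building of $G$, let $G_\ff$ be its stabilizer, and let $U_\ff^{(e)}$ be the Schneider--Stuhler subgroup of level $e$. We use the following properties of their construction \cite[I.2]{SS97}.
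\begin{itemize}
\item The family is $G$-equivariant, and $U_{\ff'}^{(e)}\subset U_\ff^{(e)}$ if $\ff'$ is a face of $\ff$.
\item For each $\ff$ there is $b$ such that $K_{e+b}\subset U_\ff^{(e)}\subset K_{e-b}$ for all large $e$.
\item Let $x$ lie in the apartment of a maximal split torus with centralizer $Z$. Then $U_x^{(e)}$ is generated by its intersections with $Z$ and with the root subgroups $U_\alpha$. The first is independent of $x$, and the others are monotone in $\alpha(x)$.
\end{itemize}
For $M$ of finite length and large $e$, the coefficient system of the fixed spaces of these groups resolves $M$ \cite[II.3.1]{SS97}. By \eqref{rank},
\begin{equation}\label{ss}
\deg M=\sum_\ff\frac{(-1)^{\dim\ff}}{\vol G_\ff}\dim M^{U_\ff^{(e)}} .
\end{equation}
Here and below, sums over $\ff$ run over representatives of the orbits of facets.

By \eqref{cay}, for large $e$ we have $U_\ff^{(e)}=\bc(\varpi^e\cL)$ for an additive group $\cL$ with $\varpi^b\fl\subset\cL\subset\varpi^{-b}\fl$. There are finitely many such groups $\cL$. So there are an infinite set $\mathcal E$ of large even integers and an equivariant family $(\cL_\ff)$ such that
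\[
U_\ff^{(e)}=\bc(\varpi^e\cL_\ff)\qquad(e\in\mathcal E).
\]
We choose one set $\mathcal E$ for both $G$ and $H$. Put
\[
\varphi^G=\sum_\ff\frac{(-1)^{\dim\ff}}{\vol G_\ff}\mathbf 1_{\cL_\ff^\perp},
\]
and define $\varphi^H$ in the same way. For $\delta>0$, the characteristic function $a_\delta$ of $\{\nu\le\delta\}$ is locally constant and invariant. By \eqref{ss}, and Lemma \ref{howe} applied to $(1-a_\delta)\varphi^G$, we obtain
\begin{equation}\label{degtrace}
\deg M=\tr M\bigl(f_{(a_\delta\varphi^G)_e}\bigr)\qquad\text{for large }e\in\mathcal E .
\end{equation}

\begin{lem}\label{convex}
If $Y\in\fg$ is nilpotent, the facets $\ff$ with $Y\in\cL_\ff^\perp$ form a non-empty convex subcomplex of the building.
\end{lem}

\begin{proof}
They form a subcomplex by the first property above. If $Y\neq0$, the image of its last non-zero power is totally isotropic and is killed by $Y$. By induction, $Y$ lies in the nilradical of a parabolic subalgebra. So $Y$ has arbitrarily small conjugates, and the subcomplex is non-empty.

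For convexity, it suffices to show that $\cL_z\subset\cL_x+\cL_y$ when $z$ lies on the segment $[x,y]$. After conjugation, the three points lie in a fixed apartment, and $z$ lies in one of finitely many facets. Take $e\in\mathcal E$ large. Let $\cL'$ be the additive group generated by the sets $\bc^{-1}(U_z^{(e)}\cap Z)$ and $\bc^{-1}(U_z^{(e)}\cap U_\alpha)$. By monotonicity, each of these sets lies in $\varpi^e\cL_x$ or in $\varpi^e\cL_y$.

Near $0$, the map $\bc$ sends the Lie algebras of $Z$ and $U_\alpha$ into these groups. So the root decomposition of $\fg$ gives $\cL'\supset\varpi^{e+b'}\fl$, with $b'$ independent of $e$. By \eqref{cay}, $\bc(\cL')$ is then a group, and it contains generators of $U_z^{(e)}$. Hence $\varpi^e\cL_z=\cL'\subset\varpi^e(\cL_x+\cL_y)$.
\end{proof}

\subsection{On the symplectic space}
The next proposition is the main step in the proof of Theorem \ref{main}.

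\begin{prop}\label{match}
Let $l>0$. For small $\delta>0$ there are $\Phi_1,\Phi_2\in\cS(\bW)$ with the same image in $\cS(\bW)_{G\times H}$ such that, for all regular $w$,
\begin{align*}
\int_H\Phi_1(wh)\,dh&=(a_\delta\varphi^G)(\mu_G(w)),\\
\int_{G/G_w}\Phi_2(gw)\,\frac{dg}{dg_w}&=\deg1_{G_w}\cdot(a_\delta\varphi^H)(\mu_H(w)).
\end{align*}
\end{prop}

\begin{proof}
For each facet $\ff$ of $G$, choose a $G_\ff$-stable lattice $\Lambda_\ff\subset W$ such that $w^*\Lambda_\ff$ is integral whenever $\mu_G(w)\in\cL_\ff^\perp$. Choose $\Lambda_{\ff'}\subset V$ similarly for the facets $\ff'$ of $H$. Put
\begin{align*}
\Psi_1&=\sum_\ff\frac{(-1)^{\dim\ff}}{\vol G_\ff}(\mathbf 1_{\cL_\ff^\perp}\circ\mu_G)\,u^H_{\Lambda_\ff},\\
\Psi_2&=\sum_{\ff'}\frac{(-1)^{\dim\ff'}}{\vol H_{\ff'}}(\mathbf 1_{\cL_{\ff'}^\perp}\circ\mu_H)\,u^G_{\Lambda_{\ff'}} .
\end{align*}
The operators $w^*w$ and $ww^*$ have the same non-zero eigenvalues, so $\nu\circ\mu_G=\nu\circ\mu_H$. Let $\cN$ be the zero set of this function, and put $\Gamma=G\times H$. We claim that $\Psi_1$ and $\Psi_2$ have the same image in $\cS(\cN)_\Gamma$.

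Let $R=\cS(\cN\times\Gamma)$ be the crossed product algebra, with
\[
(r*r')(w,\gamma)=\int_\Gamma r(w,\gamma')\,r'(\gamma'^{-1}w,\gamma'^{-1}\gamma)\,d\gamma' .
\]
Since $\Gamma$ is unimodular, $r\mapsto r(\,\cdot\,,1)$ is a trace on $R$ with values in $\cS(\cN)_\Gamma$. It defines the Hattori--Stallings rank of a finitely generated projective $R$-module. This rank extends to modules that have a finite resolution by such projectives, and it is additive in exact sequences. Let $K\subset\Gamma$ be compact open, let $C\subset\cN$ be a $K$-stable compact open set, and let $o\colon K\to\{\pm1\}$ be a character. Then $\ind_K^\Gamma(\cS(C)\otimes o)$ is the projective module defined by the idempotent $\vol(K)^{-1}\mathbf 1_C\otimes o\mathbf 1_K$. Its rank is $\vol(K)^{-1}\mathbf 1_C$.

We compute the rank of the $R$-module $\cS(\cN)$. Put $\cN_\ff=\cN\cap\mu_G^{-1}(\cL_\ff^\perp)$, and let $o_\ff$ be the orientation character of $G_\ff$. The cellular chains of the building give an augmented complex over $\cS(\cN)$ with terms
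\[
\bigoplus_{\dim\ff=i}\ind_{G_\ff\times H}^\Gamma(\cS(\cN_\ff)\otimes o_\ff).
\]
Its stalk at $w$ is the augmented chain complex of the subcomplex attached to $\mu_G(w)$ in Lemma \ref{convex}. So it is a resolution. In the same way, Lemma \ref{contr} resolves the summand indexed by $\ff$ by the projective modules
\[
\bigoplus_{\dim\lambda=j}\ind_{G_\ff\times H_\lambda}^\Gamma\bigl(\cS(\{w\in\cN_\ff\mid w^*\Lambda_\ff\subset L_\lambda\})\otimes o_\ff\bigr).
\]
By additivity, the rank of $\cS(\cN)$ is the class of $\Psi_1|_\cN$. By symmetry it is also the class of $\Psi_2|_\cN$. This proves the claim.

Since $\cN$ is closed, the restriction map $\cS(\bW)\to\cS(\cN)$ is surjective. So $\Psi_1-\Psi_2$ agrees in $\cS(\bW)_\Gamma$ with a function $\Psi_0$ that vanishes on $\cN$. The support of $\Psi_0$ is compact and misses $\cN$, so $(a_\delta\circ\mu_H)\Psi_0=0$ for small $\delta$. The function $a_\delta\circ\mu_H=a_\delta\circ\mu_G$ is $\Gamma$-invariant. Hence the functions $\Phi_i=(a_\delta\circ\mu_H)\Psi_i$, $i=1,2$, agree in $\cS(\bW)_\Gamma$. Lemma \ref{orb} gives their orbital integrals.
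\end{proof}

\section{Formal degrees and the local theta correspondence}\label{proofmain}

\begin{lem}\label{mult}
Let $l>0$ and let $Y\in\fh$ be invertible. Then
\[
\alpha(V,W)\,\beta_l\,R(-\tfrac l2,Y)=
\begin{cases}|N(Y)|^{l/2}\deg1_{G_w}&\text{if }Y=\mu_H(w),\\0&\text{if }Y\notin\mu_H(\bW).\end{cases}
\]
\end{lem}

\begin{proof}
We have $Y\in\mu_H(\bW)$ exactly when $V$, with the form $(v,Yv')$, embeds isometrically in $W$. If $\epsilon=-1$, this always holds. The complement is Hermitian of dimension $(l-1)/2$, so $\deg1_{G_w}=\beta_l$ by Lemma \ref{triv}, as required.

Let $\epsilon=1$. The complement must have dimension $k=(l+1)/2$ and character $\chi=\chi_W\chi_Y$. It exists unless $k=1$ and $\chi=1$, and in that case $R(-\frac l2,Y)$ contains the factor $\gamma(0,1,\psi)=0$. Otherwise the assertion follows from Lemma \ref{triv} and the classical relation between quadratic root numbers,
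\[
\varepsilon(\tfrac12,\chi_W\chi_Y,\psi)=\chi_W((-1)^mN(Y))\,\varepsilon(\tfrac12,\chi_W,\psi)\,\varepsilon(\tfrac12,\chi_Y,\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The finiteness of $B(\sigma)$ is part of Lemma \ref{dbl}. Take $\delta,\Phi_1,\Phi_2$ as in Proposition \ref{match}, and take $e\in\mathcal E$ large. Put
\[
\Phi_i'(w)=\Phi_i(\varpi^{e/2}w),\qquad\varphi=(a_\delta\varphi^G)_e,\qquad\varphi'=(a_\delta\varphi^H)_e .
\]
Write $f=f_\varphi\in C_c^\infty(G)$ and $f'=f_{\varphi'}\in C_c^\infty(H)$. By \eqref{repr}, $\Phi_1'$ represents $f$. The functional $\Phi\mapsto\tr\sigma^\vee(\cF_\Phi|_H)$ is $G\times H$-invariant by \eqref{section}. So \eqref{degtrace} and Proposition \ref{charid} give
\begin{equation}\label{step}
\deg\theta(\sigma,W)=\tr\theta(\sigma,W)(f)=\tr\sigma^\vee(\cF_{\Phi_1'}|_H)=\tr\sigma^\vee(\cF_{\Phi_2'}|_H).
\end{equation}

By \eqref{section}, $\ell_Y(\cF_{\Phi_2'})\,dY$ is the push-forward of $\Phi_2'\,dw$ by $\mu_H$. Lemma \ref{jac}, Proposition \ref{match} and Lemma \ref{mult} therefore give, for all invertible $Y$,
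\[
\ell_Y(\cF_{\Phi_2'})=\alpha(V,W)\,\beta_l\,R(-\tfrac l2,Y)\,\varphi'(Y).
\]
On the other hand, $\ell_Y(f'_s)=\varphi'(-Y)=\varphi'(Y)$ by \eqref{near1}. By \eqref{norm} and Lemma \ref{dbl}, we conclude that
\[
\cF_{\Phi_2'}=\alpha(V,W)\,\beta_l\,\bigl(M^*(s)f_s'\bigr)\big|_{s=-l/2}.
\]
By Lemma \ref{dbl}(2), the last term of \eqref{step} is then $B(\sigma)\tr\sigma^\vee(f')$. Finally, \eqref{degtrace} for $H$ gives $\tr\sigma^\vee(f')=\deg\sigma^\vee=\deg\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
By Lemma \ref{finite}(2), with $V$ and $W$ interchanged, $\sigma$ is square-integrable. By (T1) we have $\pi=\theta(\sigma,W)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}\label{sharp}
Temperedness cannot be dropped from Theorem \ref{main}. Let $V$ be Hermitian of dimension $2$, let $W$ be anisotropic of dimension $3$, and let $\sigma=1_H$. Then $l=1$. Since $\sigma$ occurs for the zero space, the conservation relation gives $\theta(\sigma,W)=0$. But $\deg\sigma\neq0$, and $\gamma^V(s,\sigma\times1,\psi)=\prod_{|i|\le2}\gamma(s+i,1,\psi)$ is finite and non-zero at $s=0$.
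\end{rem}

\section{The correspondence of discrete series}\label{discrete}

For representations $\sigma$ of $H$ and $\pi$ of $G$ of finite length, let $e(\sigma,\pi)$ be the Euler characteristic of $H_*(G\times H,\omega\otimes\pi^\vee\otimes\sigma^\vee)$. The space $H_i(G,M\otimes\pi^\vee)$ is dual to $\Ext_G^i(M,\pi)$. So Lemma \ref{finite} and the two Hochschild--Serre spectral sequences give
\begin{equation}\label{adj}
e(\sigma,\pi)=\EP(\Theta^{\EP}(\sigma,W),\pi)=\EP(\Theta^{\EP}(\pi,V),\sigma).
\end{equation}

\begin{lem}\label{ortho}
Let $l$ have either sign and let $\sigma\in\Pi_2(H)$. Then
\[
\Theta^{\EP}(\sigma,W)\sim\sum_{\pi\in\Pi_2(G)}e(\sigma,\pi)\,\pi .
\]
\end{lem}

\begin{proof}
By \S\ref{fd}, it suffices to show that $e(\sigma,\tau)=0$ for irreducible tempered $\tau\notin\Pi_2(G)$. Such a $\tau$ is a direct summand of some $\Ind(\xi\boxtimes\pi_0)$, with $\xi$ a unitary square-integrable representation of $\GL_k(D)$ and $k\ge1$. By Shapiro's lemma and (T5), it is enough to prove that
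\[
H_*(\GL_k(D)\times H,\,J_a\otimes\xi^\vee\otimes\sigma^\vee)=0\qquad(0\le a\le k).
\]
For $a=k$, the exponents \eqref{expo} are positive, whereas $\xi$ has exponent $0$.

Let $a<k$. Since $l$ is odd, the cuspidal support of the character $\chi_V|N|^{k-a-l/2}$ of $\GL_{k-a}(D)$ consists of characters of $D^\times$ of absolute value $|N|^x$ with $x\in\frac12+\Z$. By Shapiro's lemma, the homology vanishes unless such a character occurs in the cuspidal support of $\xi$. But if that support contains a character of $D^\times$, then $\xi$ is a unitary twist of the Steinberg representation. The corresponding numbers $x$ are then the integers $k-1,k-3,\dots,1-k$.
\end{proof}

\begin{lem}\label{acyc}
For either sign of $l$, we have $H_i(G,\cS(\bW))=0$ for $i>0$.
\end{lem}

\begin{proof}
Stratify $\bW$ by rank. On each stratum, the fibres of the continuous map $w\mapsto(\ker w,\mu_H(w))$ are the $G$-orbits, by Witt's theorem. Homology commutes with taking stalks over the target of this map, so it suffices to treat one orbit. Put $U=wV$. The stabilizer $G_w$ is an extension of $G'=G(U^\perp/(U\cap U^\perp))$ by a unipotent group, and it is unimodular. Thus $H_i(G,\cS(Gw))=H_i(G_w,\C)=H_i(G',\C)$. This vanishes for $i>0$, because $G'$ has compact centre \cite[Ch.~X]{BW00}.
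\end{proof}

\begin{prop}\label{one}
Let $l>0$ and $\sigma\in\Pi_2(H)$. Then
\[
\sum_{\pi\in\Pi_2(G(W))}e(\sigma,\pi)^2+\sum_{\pi\in\Pi_2(G(W^\flat))}e(\sigma,\pi)^2=1 .
\]
\end{prop}

\begin{proof}
For a representation $X$ of $H\times H$, let $\chi(X)$ be the Euler characteristic of $H_*(H\times H,X\otimes(\sigma^\vee\boxtimes\sigma))$. In the filtration (T4) of $I(l/2)$, the pieces with $t\ge1$ have no homology, since the relevant exponents of $\GL_t(D)$ are positive. Hence $\chi(I(l/2))=\chi(C_c^\infty(H))=\EP(\sigma,\sigma)=1$.

By Lemma \ref{acyc}, the homology defining $\chi(\mathcal R(W))$ is
\[
H_*\bigl(G\times H\times H,\ (\omega\otimes\sigma^\vee)\otimes\overline{(\omega\otimes\sigma^\vee)}\bigr).
\]
Put $\Theta=\Theta^{\EP}(\sigma,W)$. Taking the homology of $H\times H$ first, we see that these spaces are finite-dimensional and that $\chi(\mathcal R(W))=\EP(\Theta,\overline\Theta{}^\vee)$. The operation $M\mapsto\overline M{}^\vee$ fixes irreducible tempered representations and preserves properly induced ones. So Lemma \ref{ortho} gives $\chi(\mathcal R(W))=\sum_\pi e(\sigma,\pi)^2$. The same holds for $W^\flat$, and (T3) finishes the proof.
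\end{proof}

\begin{proof}[Proof of Theorem \ref{bij}]
Consider the integer matrix $e(\sigma,\pi)$ indexed by $\Pi_2(H)\times\Pi_2(G)$. By Proposition \ref{one}, each row is either zero or has a single non-zero entry $e(\sigma)=\pm1$. By Propositions \ref{vanish} and \ref{charid}, $\Theta^{\EP}(\sigma,W)=\theta(\sigma,W)$. So Theorem \ref{main} reads
\begin{equation}\label{row}
\sum_{\pi\in\Pi_2(G)} e(\sigma,\pi)\deg\pi=B(\sigma)\deg\sigma .
\end{equation}
Hence the row of $\sigma$ is non-zero exactly when $\gamma^V(\frac{1-l}2,\sigma\times\chi_W,\psi)\ne0$.

For the columns, let $V^\sharp$ be the $\epsilon$-Hermitian space of dimension $m+l$ and character $\chi_V$. It exists unless $m=n=0$ and $\epsilon=-1$. In that case $\gamma^V=1$ and $\gamma^W=\gamma(s,1,\psi)$, and the theorem is immediate. The pair $(W,V^\sharp)$ again has invariant $l$, and $(V^\sharp)^\flat=V$. Apply Proposition \ref{one} and the previous paragraph to this pair. We find that $\sum_\sigma e(\sigma,\pi)^2$ equals $1$ if $\gamma^W(\frac{1-l}2,\pi\times\chi_V,\psi)=0$, and equals $0$ otherwise.

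So the non-zero entries of the matrix form the graph of a bijection $\vartheta$ between the two sets in the theorem. The remaining assertions follow from \eqref{row} and from Lemma \ref{ortho}, applied in both directions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Let $\pi\in\Pi_2(G)$. By \eqref{adj}, Lemma \ref{ortho} for $\pi$, and \S\ref{fd}, we have
\[
e(\sigma,\pi)=\sum_{\sigma'\in\Pi_2(H)}\EP(\sigma,\sigma')\,e(\sigma',\pi).
\]
With \eqref{row}, this gives $\deg\Theta^{\EP}(\sigma,W)=\sum_{\sigma'}\EP(\sigma,\sigma')B(\sigma')\deg\sigma'$. If $\EP(\sigma,\sigma')\neq0$, then $\sigma$ and $\sigma'$ have the same cuspidal support, so $B(\sigma')=B(\sigma)$. The corollary follows.
\end{proof}

We end with two consistency checks, which are not used in the proofs.

\begin{egn}
Let $\epsilon=-1$, $m=1$ and $n=2$, so that $l=3$ and $G$ is the non-split inner form of $\mathrm{Sp}_4$. Let $\chi_V$ be unramified, let $\psi$ have order $0$, and let $q$ be the order of the residue field. For $\sigma=1_H$ we have $\gamma^V(s,\sigma\times1,\psi)=\gamma(s,1,\psi)\gamma(s,\chi_V,\psi)$ and $\deg\sigma=(1+q^{-1})^{-1}$. Theorem \ref{bij} gives $e(\sigma)=-1$ and
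\[
\deg\vartheta(\sigma)=\frac{q^3}{(1+q^{-1})^2(1+q^{-2})}.
\]
The Iwahori--Hecke algebra of $G$ has parameters $(q^2,q)$, and an Iwahori subgroup has volume $q^{-4}(1-q^{-2})$. The character $(-1,q)$ of this algebra therefore defines a square-integrable representation of formal degree
\[
\frac{q^4}{1-q^{-2}}\cdot\frac{1-q^{-1}}{(1+q^{-2})(1+q)} ,
\]
which is the same number.
\end{egn}

\begin{rem}
Let $S_j$ be the irreducible representation of $\mathrm{SL}_2(\C)$ of dimension $j$. If $\sigma$ has parameter $\phi$, one expects $\vartheta(\sigma)$ to have parameter $\phi\chi_V\chi_W\oplus(\chi_V\boxtimes S_l)$. The two adjoint representations then differ by $(\phi\chi_W\otimes S_l)\oplus\wedge^2S_l$. At $s=0$, the $\gamma$-factors of these summands have absolute values $|\gamma(\frac{1-l}2,\phi\chi_W,\psi)|$ and $|\beta_l|$. So the $\gamma$-factors in $B(\sigma)$ are those predicted by \cite{HII08}.
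\end{rem}

\end{document}
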